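\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Mixt}{Mixt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Span}{span}

\title{Mixtures of Discrete Graphical Models \\ with Small Cliques}
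\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that mixtures of a discrete graphical model have the expected dimension for every number of components, provided that no clique has more than $N^{1/200}$ states, where $N$ is the total number of states. The graph need not be decomposable, and the result extends to hierarchical models. If no node is adjacent to all others, the components may even follow different graphs. For a single such graph we also decide generic identifiability for all numbers of components but one.
\end{abstract}

\section{Introduction}

A graphical model describes the dependence among random variables by a graph whose nodes are the variables \cite{Lau,Sul}. When data come from several unobserved subpopulations, it is natural to give each subpopulation its own distribution, and possibly its own graph. This leads to the mixture model
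\[
\Mixt(\M_1,\dots,\M_r)=\{\pi_1p_1+\dots+\pi_rp_r:\ \pi\in\Delta_r,\ p_i\in\M_i\},
\]
where $\Delta_r$ is the open probability simplex in $\mathbb{R}^r$. Examples are latent class models \cite{AMR}, mixtures of trees \cite{MJ} and mixtures of Markov random fields \cite{AHHK}.

The first question about such a model is its dimension. It decides whether the parameters are locally identifiable, and how many components are needed to reach an open set of distributions. Suppose that the variables have $N$ joint states and that $\dim\M_i=m_i-1$. Counting parameters suggests
\begin{equation}\label{eq:expected}
\dim\Mixt(\M_1,\dots,\M_r)=\min\{m_1+\dots+m_r,\ N\}-1.
\end{equation}
The count can fail, as it does for matrices of rank $r$. When all $\M_i$ equal one model of dimension $m-1$, it is hardest to verify for $r$ close to $N/m$, where there is no room to spare.

For the graph without edges this is the problem of the dimension of the set of tensors of rank $r$. It was solved for cubic formats by Lickteig \cite{Lic} and for binary variables by Catalisano, Geramita and Gimigliano \cite{CGG}, and Abo, Ottaviani and Peterson \cite{AOP} conjectured the general answer. Much less is known for graphs with edges. Alexandr, Coons and Sturma \cite{ACS} reduced the case of clique stars to tensors, and proved \eqref{eq:expected} for two components and every other decomposable graph. They asked what happens for non-decomposable graphs, for more components, and for components with different graphs. Draisma's tropical method \cite{Dra} gives \eqref{eq:expected} under combinatorial packing or covering conditions; see \cite{MoMo} for hierarchical models and \cite{LMR} for toric varieties. The stationarity lemma of Taveira Blomenhofer and Casarotti \cite{BC1}, which builds on \cite{Adl,Nen} and is extended to joins in \cite{BC2}, can be applied to a graphical model when $|r-N/m|\geq m$. It leaves open the critical values of $r$ in between.

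We answer the three questions of \cite{ACS} for all graphs with small cliques, with no restriction on $r$. Our main result, Theorem~\ref{thm:main}, states that \eqref{eq:expected} holds whenever
\[
N\geq (\max_i m_i)^{20},
\]
and either all graphs are equal or none of them has a node adjacent to all others. The inequality holds if every clique has at most $N^{1/200}$ states. For variables with equally many states, it thus covers every graph on $n$ nodes with clique number at most $n/200$. This includes almost all graphs, and all but finitely many trees, planar graphs and graphs of any given maximum degree. A hypothesis of this shape is necessary: \eqref{eq:expected} fails for two disjoint cliques with $N^{1/2}$ states each. For graphs such as cycles and grids, we lower the exponent from $20$ to $3$, up to a logarithmic factor.

The proof looks for a small group of components whose tangent spaces can degenerate to two subspaces that differ in a single vector. We call this a switch. The stationarity lemma gives \eqref{eq:expected} up to a bounded error, and enough switches remove the error by Rado's theorem on independent transversals. The idea of reserving flexible pieces to complete an approximate solution comes from the absorbing method in combinatorics \cite{RRS}.

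Section~\ref{sec:prelim} introduces the models and turns \eqref{eq:expected} into a statement about translates of subspaces. Section~\ref{sec:translates} proves the criterion based on switches, Theorem~\ref{thm:criterion}, which holds in any irreducible representation. In Section~\ref{sec:dimension} we construct switches for graphical models and prove the dimension theorems. Section~\ref{sec:ident} deduces generic identifiability for $r\leq N/m-1$.

\section{Preliminaries}\label{sec:prelim}

In this section we fix notation and compute the tangent spaces of our models at product distributions. Vector spaces are complex, and ``general'' means in a suitable dense Zariski open set.

\subsection{Graphical and Hierarchical Models}

Consider random variables indexed by $[n]=\{1,\dots,n\}$. Variable $v$ has $d_v\geq2$ states, which we identify with $\mathbb{Z}/d_v$. For $F\subseteq[n]$ put
\[
\cR_F=\prod_{v\in F}\mathbb{Z}/d_v,\qquad d_F=\prod_{v\in F}d_v,\qquad V_F=\bigotimes_{v\in F}V_v,\quad\text{where } V_v=\C^{d_v}.
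\]
We write $\cR$, $N$ and $V$ for these objects when $F=[n]$. The space $V_F$ has the basis $e_x$, $x\in\cR_F$, and we view its elements as functions on $\cR_F$. The support of a state $x$ is $\supp x=\{v:x_v\neq0\}$. The state equal to $1$ on $F$ and $0$ elsewhere is denoted by $\one_F$.

By a \emph{complex} we mean a simplicial complex $\Gamma$ on $[n]$ in which every vertex is a face. Its maximal faces are called \emph{facets}. A \emph{cone vertex} is a vertex that lies in every facet.

\begin{definition}
Let $L_\Gamma\subseteq V$ be spanned by the functions that depend only on $x_F$ for some $F\in\Gamma$. The \emph{hierarchical model} of $\Gamma$ is
\[
\M_\Gamma=\{p\in\Delta_N:\log p\in L_\Gamma\}.
\]
The \emph{graphical model} $\M_G$ of a graph $G$ is the hierarchical model of its complex of cliques.
\end{definition}

For a graph, a cone vertex is a node adjacent to all others. Set
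\[
D_\Gamma=\{x\in\cR:\supp x\in\Gamma\},\qquad m(\Gamma)=|D_\Gamma|=\sum_{F\in\Gamma}\prod_{v\in F}(d_v-1).
\]
Then $m(\Gamma)=\dim L_\Gamma=\dim\M_\Gamma+1$; see \cite{HS}. We will use two simple bounds:
\begin{equation}\label{eq:bounds}
2^{|F|}\leq d_F\leq m(\Gamma)\ \text{ for }F\in\Gamma,\qquad\qquad N\leq 2^{m(\Gamma)-1}.
\end{equation}
The second holds because $d_v\leq2^{d_v-1}$ and $\sum_v(d_v-1)\leq m(\Gamma)-1$.

\begin{example}
For the path $1-2-3$ with binary variables, $D_\Gamma=\{000,100,010,001,110,011\}$ and $m(\Gamma)=6$. The node $2$ is a cone vertex. Every binary tree on $n$ nodes has $m(\Gamma)=2n$.
\end{example}

\subsection{Mixture Models and Tangent Spaces}

We write $\Mixt^r(\M)$ for the mixture of $r$ copies of $\M$. Its Zariski closure is the $r$th secant variety of $\M$, while mixtures of different models correspond to joins. A mixture model has the \emph{expected dimension} if it satisfies \eqref{eq:expected}. The right-hand side of \eqref{eq:expected} is always an upper bound.

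The positive multiples of the points of $\Mixt(\M_{\Gamma_1},\dots,\M_{\Gamma_r})$ form the image of the map
\[
(f_1,\dots,f_r)\mapsto \exp f_1+\dots+\exp f_r,
\]
where $f_i$ runs over the real points of $L_{\Gamma_i}$. The differential has image $\sum_ip_iL_{\Gamma_i}$, where $p_i=\exp f_i$ and products are entrywise. The map is analytic, so its maximal rank is the same over $\mathbb{R}$ and over $\C$. Therefore
\begin{equation}\label{eq:terracini}
\dim\Mixt(\M_{\Gamma_1},\dots,\M_{\Gamma_r})+1=\max\Big\{\dim\sum_ip_iL_{\Gamma_i}:\ p_i\in\exp(L_{\Gamma_i})\Big\},
\end{equation}
which is Terracini's lemma.

The group $\GG_F=\prod_{v\in F}\GL(V_v)$ is connected and acts irreducibly on $V_F$. The group $\GG=\GG_{[n]}$ need not preserve a hierarchical model, but it does permute the tangent spaces at product tensors. Put
\[
Z_\Gamma=\Span\{e_x:x\in D_\Gamma\}.
\]

\begin{lemma}\label{lem:reduction}
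For general $g_1,\dots,g_r\in\GG$ we have
\[
\dim\Mixt(\M_{\Gamma_1},\dots,\M_{\Gamma_r})+1\geq\dim(g_1Z_{\Gamma_1}+\dots+g_rZ_{\Gamma_r}).
\]
\end{lemma}

\begin{proof}
For general $g=(g_v)\in\GG$, the tensor $p=\bigotimes_vg_ve_0$ has no zero entry. It lies in $\exp(L_\Gamma)$ because every vertex is a face. Moreover,
\[
gZ_\Gamma=\sum_{F\in\Gamma}V_F\otimes\bigotimes_{v\notin F}g_ve_0=pL_\Gamma.
\]
Now apply \eqref{eq:terracini}.
\end{proof}

\section{Sums of General Translates}\label{sec:translates}

In this section $\GG$ is any connected linear algebraic group and $V$ is an irreducible representation of dimension $N$. The \emph{general sum} of a list of subspaces $Z_1,\dots,Z_s\subseteq V$ is $g_1Z_1+\dots+g_sZ_s$ for general $g_i\in\GG$. The \emph{total} of the list is $\sum_i\dim Z_i$. The list has \emph{maximal rank} if the dimension of its general sum is the minimum of $N$ and its total.

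\subsection{Approximate Maximal Rank}

The following is a form of the stationarity lemma of \cite{Adl,Nen,BC1,BC2}. We choose the subspace to be repeated anew at each step, which makes the bound independent of the number of different subspaces in the list.

\begin{lemma}\label{lem:gain}
Let $W$ be the general sum of subspaces $Z_1,\dots,Z_s$ of dimension at most $z$, where $z\geq1$. For any subspace $Z$ and general $g\in\GG$,
\[
\dim(W+gZ)-\dim W\geq\min\Big\{\dim Z,\ \frac{N-\dim W}{z}\Big\}.
\]
\end{lemma}

\begin{proof}
After applying $g^{-1}$ we may assume $g=1$. Let $a=\dim(Z\cap W)$, so that the left-hand side is $\gamma=\dim Z-a$. We may assume $a>0$.

We claim that, if $W\neq V$, then appending a second copy of some $Z_i$ to the list increases $a$. Suppose not. Then $Z\cap W=Z\cap(W+g_i'Z_i)$ for each $i$ and general $g_i'$. The right-hand side is symmetric in $g_i$ and $g_i'$, so $Z\cap W$ does not change when $g_i$ is replaced by $g_i'$. Replacing the $g_i$ one at a time shows that $Z\cap W$ is the same nonzero subspace for all general $(g_1,\dots,g_s)$. The vectors that lie in $W$ for general $(g_1,\dots,g_s)$ thus form a nonzero subspace of $V$. This subspace is stable under $\GG$, so it equals $V$. Hence $W=V$, which proves the claim.

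Apply the claim repeatedly. Since $a\leq\dim Z$, the general sum becomes $V$ after at most $\gamma$ steps. Each step adds at most $z$ to its dimension, so $N-\dim W\leq\gamma z$.
\end{proof}

\begin{corollary}\label{cor:approx}
Let $W$ be the general sum of a list of subspaces of dimension at most $z$, with total~$\tau$.
\begin{itemize}
\item[(a)] If $\tau\leq N-z^2$, then the sum is direct.
\item[(b)] If $\tau\leq N$ and at least $z^2$ members of the list are lines, then the sum is direct.
\item[(c)] If $W\neq V$, then $\dim W\geq\tau-z^2(1+\ln z)$.
\end{itemize}
\end{corollary}

\begin{proof}
Add the subspaces one at a time. In (a) the codimension is always at least $z^2$, so by Lemma~\ref{lem:gain} each subspace contributes its full dimension. In (b) add the lines last. The other members have a direct sum by (a), and each line increases the dimension as long as the sum is not $V$.

For (c), call a step \emph{deficient} if it does not contribute the full dimension of the subspace. If a deficient step lowers the codimension from $c$ to $c-\gamma$, then $z>\gamma\geq\lceil c/z\rceil\geq 1$ by Lemma~\ref{lem:gain}. In particular $c<z^2$. Give each positive integer $j$ the weight $1/\lceil j/z\rceil$. The integers in $(c-\gamma,c]$ then have total weight at least $1$. These intervals are disjoint for different steps, and the integers in $[1,z^2]$ have total weight $z(1+\frac12+\dots+\frac1z)\leq z(1+\ln z)$. So there are at most $z(1+\ln z)$ deficient steps, and each loses less than $z$.
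\end{proof}

\subsection{Switches}

Part (b) shows that lines remove the error in part (a). Our lists contain no lines, but the following structure can take their place.

\begin{definition}\label{def:switch}
A \emph{switch} for the list $Z_1,\dots,Z_k$ consists of a subspace $U\subseteq V$ and two vectors $y,y'$, linearly independent modulo $U$, such that both $U\oplus\C y$ and $U\oplus\C y'$ are limits in the Grassmannian of direct sums $g_1Z_1\oplus\dots\oplus g_kZ_k$. Its \emph{size} is $\dim U+2=1+\sum_i\dim Z_i$.
\end{definition}

To set many switches at once we use Rado's theorem in its defect form.

\begin{theorem}[\cite{Rad,Per}]\label{thm:rado}
Let $Y_1,\dots,Y_t$ be nonempty finite sets of vectors. The largest dimension spanned by a choice $y_1\in Y_1,\dots,y_t\in Y_t$ is
\[
\min_{J\subseteq[t]}\Big(\dim\Span\bigcup_{j\in J}Y_j+t-|J|\Big).
\]
\end{theorem}

\begin{theorem}\label{thm:criterion}
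Consider a list of subspaces of dimension at most $z$ with total $\tau<N+z$. Suppose that it contains $t\geq z^2(3+\ln z)$ pairwise disjoint sublists, each of which has a switch of size at most $z$. Then the list has maximal rank.
\end{theorem}

\begin{proof}
Let $(U_j,y_j,y_j')$ be the switch of the $j$th sublist, and put $Q_j=U_j\oplus\C y_j\oplus\C y_j'$. Let $W_0$ be the general sum of the members that belong to none of the sublists. Choose general $h_1,\dots,h_t\in\GG$, and for $J\subseteq[t]$ put
\[
W(J)=W_0+\sum_{j\notin J}h_jU_j+\sum_{j\in J}h_jQ_j.
\]
This is the general sum of a list of subspaces of dimension at most $z$ with total $\tau-t+2|J|$. We claim that
\begin{equation}\label{eq:hall}
\dim W(J)\geq\min\{\tau,N\}-t+|J|\qquad\text{for all }J\subseteq[t].
\end{equation}

Put $w=z^2(1+\ln z)$, so that $t\geq w+2z^2$. First let $|J|\geq w$. If $W(J)=V$, then \eqref{eq:hall} is clear. Otherwise Corollary~\ref{cor:approx}(c) gives $\dim W(J)\geq\tau-t+2|J|-w\geq\tau-t+|J|$. Now let $|J|<w$, and choose $J'\subseteq J$ with $\lceil|J|/2\rceil$ elements. The total for $W(J')$ is at most
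\[
\tau-t+w+1\leq N+z-2z^2\leq N-z^2.
\]
By Corollary~\ref{cor:approx}(a), $\dim W(J)\geq\dim W(J')=\tau-t+2|J'|\geq\tau-t+|J|$. This proves \eqref{eq:hall}.

Apply Theorem~\ref{thm:rado} to the sets $\{h_jy_j,h_jy_j'\}$ in $V/W(\emptyset)$. By \eqref{eq:hall}, there are $\tilde y_j\in\{y_j,y_j'\}$ such that
\[
\dim\Big(W_0+\sum_{j=1}^th_j(U_j\oplus\C\tilde y_j)\Big)\geq\min\{\tau,N\}.
\]
Each $h_j(U_j\oplus\C\tilde y_j)$ is a limit of sums of translates of the members of the $j$th sublist. The dimension of a sum of subspaces is lower semicontinuous, so the general sum of the original list also has dimension at least $\min\{\tau,N\}$.
\end{proof}

We will use the criterion in the following form.

\begin{corollary}\label{cor:criterion}
Consider a list of subspaces of dimension at most $m$. Suppose that among any $\ell$ of its members there are at most $k$ that together have a switch. Put $z=km+1$ and $t=\lceil z^2(3+\ln z)\rceil$. If $N\geq m(m+\ell+tk)$, then the list has maximal rank.
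\end{corollary}

\begin{proof}
By Corollary~\ref{cor:approx}(a) we may assume that the total $\tau$ exceeds $N-m^2$. If $\tau\geq N+m$, discard members until $N\leq\tau<N+m$; it suffices to treat the shorter list. The list now has more than $N/m-m\geq\ell+tk$ members. So we can remove from it, one after another, $t$ sublists that have a switch of size at most $z$. Theorem~\ref{thm:criterion} applies.
\end{proof}

\section{Dimensions of Mixtures}\label{sec:dimension}

We return to $V=V_1\otimes\dots\otimes V_n$. The goal of this section is Theorem~\ref{thm:main}, for which it remains to construct switches for the subspaces $Z_\Gamma$. We obtain them from translates that satisfy exactly one linear relation. Moving one translate breaks the relation, and the direction of the motion determines the vector that is gained. Limits of this kind are familiar from the differential Horace method \cite{AH}.

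\begin{lemma}\label{lem:relation}
Let $T_i$ be a translate of $Z_i$ for $i=1,\dots,k$, and suppose that $U=T_1+\dots+T_k$ has dimension $\sum_i\dim Z_i-1$. Let $y_0=a_1\otimes\dots\otimes a_n$ be a nonzero element of $T_k\cap(T_1+\dots+T_{k-1})$. Suppose that each of $y,y'$ arises from $y_0$ by replacing one tensor factor, and that $y,y'$ are linearly independent modulo $U$. Then $(U,y,y')$ is a switch for $Z_1,\dots,Z_k$.
\end{lemma}

\begin{proof}
Write $T_k=\C y_0\oplus T'$. Counting dimensions gives $U=T_1\oplus\dots\oplus T_{k-1}\oplus T'$. Say that $y$ is obtained by replacing $a_v$ with $b$. Choose $\xi\in\operatorname{End}(V_v)$ with $\xi a_v=b$. For small $s$, the map $\gamma_s=1+s\xi$ on the factor $V_v$ is an element of $\GG$, and $\gamma_sy_0=y_0+sy$. Since $y_0\in T_1+\dots+T_{k-1}$, we have for $s\neq0$
\[
T_1+\dots+T_{k-1}+\gamma_sT_k=T_1+\dots+T_{k-1}+\gamma_sT'+\C y.
\]
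At $s=0$ the right-hand side is a direct sum, equal to $U\oplus\C y$. So both sums are direct for small $s\neq0$, and they tend to $U\oplus\C y$. The same argument applies to $y'$.
\end{proof}

To control the relations we use translates with a common block structure. Fix $S\subseteq[n]$ and let $\cA$ be the abelian group $\cR_{[n]\setminus S}$. We call the summands of $V=\bigoplus_{x\in\cA}e_x\otimes V_S$ \emph{blocks}. Then
\[
Z_\Gamma=\bigoplus_{x\in\cA}e_x\otimes Z_\Gamma^x,\qquad\text{where }Z_\Gamma^x=\Span\{e_{x'}:x'\in\cR_S,\ (x,x')\in D_\Gamma\}.
\]
Cyclic shifts of the states of a variable belong to $\GG$. So for $\varepsilon\in\cA$ and $g\in\GG_S$, the space
\begin{equation}\label{eq:translate}
Z_\Gamma(\varepsilon,g)=\bigoplus_{x\in\cA}e_x\otimes gZ_\Gamma^{x+\varepsilon}
\end{equation}
is a translate of $Z_\Gamma$. We call $gZ_\Gamma^{x+\varepsilon}$ its \emph{piece} in block $x$. Note that $Z_\Gamma^x=0$ if $\supp x\notin\Gamma$, and that $Z_\Gamma^x$ is the line spanned by $e_0\otimes\dots\otimes e_0$ if $\supp x$ is a facet.

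\subsection{Three Separated Facets}

For many familiar graphs, three components already form a switch.

\begin{definition}
Three pairwise disjoint facets $F_1,F_2,F_3$ of $\Gamma$ are \emph{separated} if the following holds for all $i\neq j$: whenever the union of two faces contains $F_i\cup F_j$, both faces are facets contained in $F_i\cup F_j$.
\end{definition}

Three disjoint facets are separated if they have the largest cardinality among all faces. They are also separated if no face meets two of them.

\begin{theorem}\label{thm:three}
Suppose that $\Gamma$ has three separated facets and at least three vertices outside their union. Put $m=m(\Gamma)$ and $z=3m+1$. If $N\geq z^3(3+\ln z)$, then
\[
\dim\Mixt^r(\M_\Gamma)=\min\{rm,N\}-1\qquad\text{for all }r\geq1.
\]
\end{theorem}

\begin{proof}
Let $v,u,u'$ be distinct vertices outside $F_1\cup F_2\cup F_3$, and take $S=\{v\}$. Put $a_1=e_0$, $a_2=e_1$ and $a_3=e_0+e_1$ in $V_v$. Choose $g_i\in\GL(V_v)$ with $g_ie_0=a_i$, and let $T_i=Z_\Gamma(\one_{F_i},g_i)$. The piece of $T_i$ in block $x$ is nonzero only if $\sigma_i=\supp(x+\one_{F_i})$ is a face.

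Suppose that $T_i$ and $T_j$ both have a nonzero piece in block $x$, where $i\neq j$. The states $\one_{F_i}$ and $\one_{F_j}$ differ at every vertex of $F_i\cup F_j$, so $\sigma_i\cup\sigma_j\supseteq F_i\cup F_j$. Hence $\sigma_i$ and $\sigma_j$ are facets contained in $F_i\cup F_j$. It follows that the two pieces are the distinct lines $\C a_i$ and $\C a_j$, and that $\supp x\subseteq F_i\cup F_j$. If all three pieces are nonzero, then the last inclusion holds for all three pairs, and so $x=0$.

The sum $U=T_1+T_2+T_3$ is therefore direct in every block $x\neq0$. In block $0$ it consists of three distinct lines in a plane. Thus $\dim U=3m-1$, and $y_0=e_0\otimes a_3$ lies in $T_3\cap(T_1+T_2)$. In the blocks $\one_{\{u\}}$ and $\one_{\{u'\}}$ all three pieces vanish, because the $F_i$ are facets. By Lemma~\ref{lem:relation}, the vectors $e_{\one_{\{u\}}}\otimes a_3$ and $e_{\one_{\{u'\}}}\otimes a_3$ complete $U$ to a switch for three copies of $Z_\Gamma$.

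We apply Corollary~\ref{cor:criterion} with $\ell=k=3$. Its hypothesis holds because
\[
m(m+3+3t)\leq m^2+2z+(z-1)z^2(3+\ln z)\leq z^3(3+\ln z).
\]
Lemma~\ref{lem:reduction} finishes the proof.
\end{proof}

\begin{example}
In a path, a cycle or a square grid, any three disjoint edges are separated facets. For binary variables, Theorem~\ref{thm:three} applies to all paths and cycles with at least $25$ nodes. It also applies to the Ising model on the $6\times6$ grid, where $m=97$ and $N=2^{36}$. The mixture of $r$ such Ising models has dimension $97r-1$ for $r\leq708{,}448{,}213$, and it is full-dimensional for all larger $r$.
\end{example}

\subsection{Arbitrary Complexes}

In general there are no separated facets, and the components may have different complexes. We then use a larger set $S$. We choose the shifts $\varepsilon$ in \eqref{eq:translate} so that block $0$ is overfilled by exactly one dimension while all other blocks have room to spare. The next lemma shows that a suitably weighted random shift favors block $0$ over every other block.

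\begin{lemma}\label{lem:bias}
Let $\Gamma$ be a complex without cone vertices and with $m(\Gamma)\leq m$. Suppose that some facet $F$ is disjoint from $S$. Put $w(x)=\dim Z_\Gamma^x$, and define for $\varepsilon\in\cA$
\[
\delta_x(\varepsilon)=w(\varepsilon)-w(x+\varepsilon)\quad(x\neq0),\qquad\qquad
\delta_0(\varepsilon)=\begin{cases}1&\text{if }w(\varepsilon)=1,\\0&\text{otherwise.}\end{cases}
\]
If $\varepsilon$ is drawn with probability $w(\varepsilon)/m(\Gamma)$, then
\[
\E\exp\Big(-\frac{\delta_x}{4m}\Big)\leq1-\frac1{6m^2}\qquad\text{for all }x\in\cA.
\]
\end{lemma}

\begin{proof}
Clearly $|\delta_x|\leq m$. We first show that
\begin{equation}\label{eq:moments}
\E\,\delta_x\geq1/m\qquad\text{and}\qquad\E\,\delta_x^2\leq2m\,\E\,\delta_x.
\end{equation}
For $x=0$ this holds because $w(\one_F)=1$ and $\delta_0^2=\delta_0$.

Let $x\neq0$ and choose $v$ with $x_v\neq0$. The sums of $w(\varepsilon)$ and of $w(x+\varepsilon)$ over all $\varepsilon$ with $\varepsilon_v=0$ count the elements of $D_\Gamma$ whose $v$th coordinate is $0$ and $x_v$, respectively. Setting this coordinate to zero injects the second set into the first. The image misses $\one_{F'}$ for any facet $F'$ not containing $v$, and there is such a facet. So $\delta_x$ is not identically zero. Its values are integers with sum zero, hence $q=\sum_\varepsilon\delta_x(\varepsilon)^2\geq2$. Now
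\[
\E\,\delta_x=\frac1{m(\Gamma)}\sum_\varepsilon\big(w(\varepsilon)^2-w(\varepsilon)w(x+\varepsilon)\big)=\frac q{2m(\Gamma)},\qquad\E\,\delta_x^2\leq q,
\]
which gives \eqref{eq:moments}.

For $|s|\leq\frac14$ we have $e^{-s}\leq1-s+\frac23s^2$. Together with \eqref{eq:moments} this yields
\[
\E\exp\Big(-\frac{\delta_x}{4m}\Big)\leq1-\frac{\E\,\delta_x}{4m}+\frac{\E\,\delta_x}{12m}\leq1-\frac1{6m^2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:switch}
Let $m$ be an integer with $N\geq m^{20}$, and put $\ell=16m^6$. Let $\Gamma_1,\dots,\Gamma_\ell$ be complexes without cone vertices and with $m(\Gamma_i)\leq m$. Then some sublist of $Z_{\Gamma_1},\dots,Z_{\Gamma_\ell}$ with at most $8m^5$ members has a switch.
\end{proposition}

\begin{proof}
\emph{Step 1: The set $S$.} Fix a facet $F_i$ of each $\Gamma_i$, and let $S_0\subseteq[n]$ be a uniformly random subset. By \eqref{eq:bounds}, $S_0$ is disjoint from $F_i$ with probability at least $1/m$. Given this event, $S_0$ and $S_1=[n]\setminus(F_i\cup S_0)$ have the same distribution, and $d_{S_0}d_{S_1}=N/d_{F_i}\geq m^{19}$. So $d_{S_0}\geq m^9$ with conditional probability at least $1/2$. By averaging, there is a set $S_0$ with $d_{S_0}\geq m^9$ that is disjoint from $F_i$ for at least $\ell/(2m)=8m^5$ indices. We may assume that these include $i=1,\dots,8m^5$.

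Pick distinct vertices $u,u'\in S_0$. Since $d_v\leq m$ for all $v$, the set $S_0\setminus\{u,u'\}$ has at least $m^7\geq8m^4$ states. A minimal subset $S$ of it with $d_S\geq8m^4$ satisfies
\begin{equation}\label{eq:dS}
8m^4\leq d_S<8m^5.
\end{equation}
Let $w_i$ and $\delta_{i,x}$ be the functions of Lemma~\ref{lem:bias} for $\Gamma_i$ and this set $S$.

\emph{Step 2: The shifts.} We choose $\varepsilon_1,\dots,\varepsilon_{8m^5}\in\cA$ in turn, by the method of conditional expectations \cite{Rag}. Put
\[
\Phi_j=\sum_{x\in\cA}\exp\Big(-\frac1{4m}\sum_{i\leq j}\delta_{i,x}(\varepsilon_i)\Big),\qquad\qquad\lambda_j(x)=\sum_{i\leq j}w_i(x+\varepsilon_i).
\]
By Lemma~\ref{lem:bias}, at each step there is an $\varepsilon_j$ with $w_j(\varepsilon_j)\geq1$ and $\Phi_j\leq(1-\frac1{6m^2})\Phi_{j-1}$. We have $\Phi_0=|\cA|\leq2^m$ by \eqref{eq:bounds}. So for $j\geq8m^3$ we get $\Phi_j\leq2^me^{-4m/3}<e^{-m/2}$, and therefore $\sum_{i\leq j}\delta_{i,x}(\varepsilon_i)>2m^2$ for every $x$. In other words, for $j\geq8m^3$,
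\begin{equation}\label{eq:margin}
\lambda_j(x)<\lambda_j(0)-2m^2\ \text{ for all }x\neq0,\qquad\#\{i\leq j:w_i(\varepsilon_i)=1\}>2m^2.
\end{equation}

Each step increases $\lambda_j(0)$ by at least $1$ and at most $m$. Let $j$ be the last index with $\lambda_j(0)\leq d_S$. By \eqref{eq:dS} we have $8m^3\leq j<8m^5$, and the shortfall $b=d_S-\lambda_j(0)$ is less than $m$. Put $k=j+b+1$, so that $k\leq d_S+1\leq8m^5$. For $j<i\leq k$ we now replace $\varepsilon_i$ by $\one_{F_i}$, which has $w_i(\one_{F_i})=1$. With this change, \eqref{eq:margin} gives
\begin{equation}\label{eq:loads}
\lambda_{k-1}(0)=d_S,\qquad\lambda_k(0)=d_S+1,\qquad\lambda_k(x)\leq d_S-2m^2+(b+1)m\leq d_S-m^2\quad(x\neq0).
\end{equation}

\emph{Step 3: The switch.} Choose general $g_1,\dots,g_k\in\GG_S$. Put $T_i=Z_{\Gamma_i}(\varepsilon_i,g_i)$ and $U=T_1+\dots+T_k$. The part of $U$ in block $x$ is the general sum, in the irreducible representation $V_S$ of $\GG_S$, of subspaces of dimension at most $m$ with total $\lambda_k(x)$. For $x\neq0$ this sum is direct by \eqref{eq:loads} and Corollary~\ref{cor:approx}(a).

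In block $0$, the first $k-1$ pieces have total $d_S$, and by \eqref{eq:margin} more than $2m^2$ of them are lines. By Corollary~\ref{cor:approx}(b) their sum is direct and equals $V_S$. The piece of $T_k$ is the line spanned by the product tensor $p=g_k(e_0\otimes\dots\otimes e_0)$. Hence $\dim U=\sum_{i\leq k}m(\Gamma_i)-1$, and $y_0=e_0\otimes p$ lies in $T_k\cap(T_1+\dots+T_{k-1})$.

Finally, let $x$ be $\one_{\{u\}}$ or $\one_{\{u'\}}$. The support of $x+\one_{F_k}$ properly contains the facet $F_k$, so the piece of $T_k$ in block $x$ is zero. The part of $U$ in this block is thus a proper subspace of $V_S$ that does not depend on $g_k$. Product tensors span $V_S$, so for general $g_k$ this subspace does not contain $p$. It follows that $y=e_{\one_{\{u\}}}\otimes p$ and $y'=e_{\one_{\{u'\}}}\otimes p$ are linearly independent modulo $U$. By Lemma~\ref{lem:relation}, $(U,y,y')$ is a switch.
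\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $r\geq1$ and let $\Gamma_1,\dots,\Gamma_r$ be complexes with $N\geq m(\Gamma_i)^{20}$ for all $i$. Suppose that none of them has a cone vertex, or that they are all equal. Then
\[
\dim\Mixt(\M_{\Gamma_1},\dots,\M_{\Gamma_r})=\min\{m(\Gamma_1)+\dots+m(\Gamma_r),\ N\}-1.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:reduction} it suffices to show that $Z_{\Gamma_1},\dots,Z_{\Gamma_r}$ has maximal rank. Put $m=\max_im(\Gamma_i)\geq2$.

First assume that there are no cone vertices. By Proposition~\ref{prop:switch}, we may use Corollary~\ref{cor:criterion} with $\ell=16m^6$, $k=8m^5$ and $z=8m^6+1$, once we have checked its inequality. By \eqref{eq:bounds} we have $m^{20}\leq2^{m-1}$, which forces $m>140$. In this range $5.1+6\ln m\leq0.0018\,m^2$, and so
\[
t=\lceil z^2(3+\ln z)\rceil\leq65\,m^{12}(5.1+6\ln m)\leq0.12\,m^{14}.
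\]
Hence $m(m+\ell+tk)\leq m^2+16m^7+0.96\,m^{20}\leq N$, as required.

Now assume that all $\Gamma_i$ equal $\Gamma$. Let $C$ be the set of cone vertices of $\Gamma$. It is not all of $[n]$, because $N>m$. The restriction $\Gamma'$ of $\Gamma$ to $[n]\setminus C$ has no cone vertex, and $Z_\Gamma=V_C\otimes Z_{\Gamma'}$. We have $m(\Gamma')=m/d_C$ and $N/d_C\geq(m/d_C)^{20}$. By the first case, $r$ copies of $Z_{\Gamma'}$ have maximal rank in $V_{[n]\setminus C}$. Tensoring with $V_C$ shows that $r$ copies of $Z_\Gamma$ have maximal rank in $V$.
\end{proof}

The inequality in Theorem~\ref{thm:main} follows from a bound on the cliques alone.

\begin{corollary}\label{cor:cliques}
If $d_F\leq N^{1/200}$ for all $F\in\Gamma$, then $N\geq m(\Gamma)^{20}$. In particular, let $G$ be a graph on $n$ nodes with clique number at most $n/200$, and let all variables have $q\geq2$ states. Then, with $m=\dim\M_G+1$,
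\[
\dim\Mixt^r(\M_G)=\min\{rm,q^n\}-1\qquad\text{for all }r\geq1.
\]
\end{corollary}

\begin{proof}
Every $x\in D_\Gamma$ satisfies $N^{1/200}/d_{\supp x}\geq1$. Therefore
\[
m(\Gamma)\leq\sum_{x\in\cR}\Big(\frac{N^{1/200}}{d_{\supp x}}\Big)^8=N^{1/25}\prod_{v=1}^n\Big(1+\frac{d_v-1}{d_v^8}\Big)\leq N^{1/25}(1+2^{-8})^n.
\]
Since $1+2^{-8}<2^{1/100}$ and $2^n\leq N$, the right-hand side is at most $N^{1/20}$.
\end{proof}

\begin{example}
For every $q$, Corollary~\ref{cor:cliques} covers all forests with at least $400$ nodes and all planar graphs with at least $800$ nodes. It covers almost all graphs, since a random graph has clique number $O(\log n)$. For an example with different graphs, take any $r$ trees on $n\geq168$ binary variables, none of them a star. Here $2^n\geq(2n)^{20}$, so their mixture has dimension $\min\{2nr,2^n\}-1$.
\end{example}

\begin{remark}\label{rem:sharp}
Let $G$ consist of two disjoint cliques with $d$ states each, so that $N=d^2$ and $m=2d-1$. Then $\Mixt^r(\M_G)$ consists of matrices of rank at most $r$. For $2\leq r<d$ its dimension is $r(2d-r)-1$, which is less than expected. So the exponent $20$ cannot be replaced by a number below $2$, and $1/200$ cannot be replaced by $1/2$.
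\end{remark}

\section{Identifiability}\label{sec:ident}

Under the hypotheses of Theorem~\ref{thm:main}, a general mixture determines its parameters up to finitely many choices exactly when $\sum_im(\Gamma_i)\leq N$. For a single model we can say more. We call $\Mixt^r(\M)$ \emph{generically identifiable} if a general distribution in it determines the pairs $(\pi_i,p_i)$ up to order. We use the following theorem of Massarenti and Mella, stated for affine cones. Recall that the Gauss map sends a smooth point of a variety to its tangent space.

\begin{theorem}[{\cite[Theorem 1.5]{MM}}]\label{thm:MM}
Let $X\subseteq\C^N$ be an irreducible cone of dimension $m$ that spans $\C^N$, and suppose that the Gauss map of $\mathbb{P}(X)$ is generically finite. If $(r+1)m\leq N$ and the sums of $r+1$ points of $X$ form a set of dimension $(r+1)m$, then a general sum of $r$ points of $X$ determines its summands up to order.
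\end{theorem}

Let $X_\Gamma$ be the Zariski closure of $\exp(L_\Gamma)$. It is an irreducible cone of dimension $m(\Gamma)$ with tangent space $pL_\Gamma$ at $p\in\exp(L_\Gamma)$. It contains all product tensors, so it spans $V$.

\begin{lemma}\label{lem:gauss}
Suppose that $\Gamma$ has no cone vertex. If $p,p'\in\exp(L_\Gamma)$ and $pL_\Gamma=p'L_\Gamma$, then $p'$ is a multiple of $p$.
\end{lemma}

\begin{proof}
The function $h=p'/p$ satisfies $hL_\Gamma=L_\Gamma$. Fix a vertex $v$, a facet $F$ not containing $v$, and a state $a\in\cR_F$. Let $\partial:V\to V_{[n]\setminus F}$ be the map that takes, for each $u\in F$, the value at $x_u=a_u$ minus the value at $x_u=a_u+1$. It sends functions of $x_F$ to constants, and it kills every function that does not depend on some variable of $F$. Since $F$ is a facet, $\partial L_\Gamma$ consists of constants.

Let $f\in L_\Gamma$ be the indicator function of $x_F=a$. Then $hf\in L_\Gamma$, so $\partial(hf)=h(a,\cdot)$ is constant. As $a$ was arbitrary, $h$ does not depend on $x_v$. This holds for every $v$, so $h$ is constant.
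\end{proof}

\begin{theorem}\label{thm:ident}
Let $\Gamma$ be a complex without cone vertices and put $m=m(\Gamma)$. Suppose that $N\geq m^{20}$, or that $\Gamma$ satisfies the hypotheses of Theorem~\ref{thm:three}. Then $\Mixt^r(\M_\Gamma)$ is generically identifiable for all $r<\lfloor N/m\rfloor$, and it is not generically identifiable for any $r>\lfloor N/m\rfloor$.
\end{theorem}

\begin{proof}
If $r>\lfloor N/m\rfloor$, there are more parameters than the dimension of the simplex. If $r<\lfloor N/m\rfloor$, then $(r+1)m\leq N$. By Theorem~\ref{thm:main} or Theorem~\ref{thm:three}, the sums of $r+1$ points of $X_\Gamma$ form a set of dimension $(r+1)m$. The Gauss map is generically injective by Lemma~\ref{lem:gauss}, so Theorem~\ref{thm:MM} applies. The positive multiples of $\M_\Gamma$ are Zariski dense in $X_\Gamma$. Hence a general mixture determines the vectors $\pi_ip_i$ up to order, and $\pi_i$ is the sum of the entries of $\pi_ip_i$.
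\end{proof}

\begin{remark}
The condition on cone vertices is necessary. If $v$ is a cone vertex and $r\geq2$, one can exchange the vectors $\pi_1p_1$ and $\pi_2p_2$ on the states with $x_v=0$ only. This gives a second decomposition of the same distribution.
\end{remark}

\section{Discussion}

We have determined the dimension of all mixtures of graphical models with small cliques. Several questions remain. \\

\noindent
\textbf{The exponent.} The best exponent in Theorem~\ref{thm:main} lies between $2$ and $20$. Remark~\ref{rem:sharp} and Theorem~\ref{thm:three} suggest that $N\geq m^2$ might suffice. Theorem~\ref{thm:criterion} needs more than $z^2$ switches of size up to $z$, so going below the exponent $3$ would take a new idea. \\

\noindent
\textbf{Large cliques and small graphs.} Our results do not cover these cases. In particular, they do not contain the theorem of \cite{ACS} on two components, which has no size restriction, and they settle the conjecture made there on non-decomposable graphs only under our hypotheses. A complete classification would include the conjecture of \cite{AOP}. Our proof uses only tangent spaces at product distributions, and for dense graphs one will have to use the interactions as well. \\

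\noindent
\textbf{Identifiability.} Theorem~\ref{thm:ident} leaves open the single value $r=\lfloor N/m\rfloor$, where exceptions are known for other varieties \cite{MM}. For mixtures of different graphs we have proved only local identifiability. It would be useful to know when the graphs themselves can be recovered from a general mixture near the bound $\sum_im_i\leq N$.

\end{document}
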